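# A short proof of Reid's theorem on the residuals of flat actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Reid's *Dynamics of flat actions on totally disconnected, locally compact groups* relates the nub, the relative Tits core, and the discrete and distal residuals of an almost flat subgroup. We give a short proof that uses no scale function, eigenfactors, nub decomposition or ergodic theory. The facts needed about contraction groups are proved from scratch. The proof removes the metrizability hypothesis. It also removes the finite-rank hypothesis from every assertion but one, which is false without it.

## 1. Introduction

### Definitions

Throughout, $G$ is a totally disconnected, locally compact group, and subgroups act by conjugation. Let $g\in G$ and write $\alpha(x)=gxg^{-1}$. For a compact subgroup $V$ put
$$V_+=\bigcap_{n\ge0}\alpha^n(V),\qquad V_-=\bigcap_{n\ge0}\alpha^{-n}(V),\qquad V_0=V_+\cap V_-.$$
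We call $V$ *tidy above* for $g$ if $V=V_-V_+$. A compact open subgroup $U$ is *tidy* for $g$ if it is tidy above and $U_{++}=\bigcup_{n\ge0}\alpha^n(U_+)$ is closed.

A subgroup $K$ is *flat* on $G$ if some $U$ is tidy for every element of $K$. The intersection of all such $U$ is $\operatorname{nub}_G(K)$, and the *uniscalar part* of $K$ is $K_{\mathbf u}=N_K(U)$.

Put $\operatorname{con}(g)=\{x:\alpha^n(x)\to1\}$. The *relative Tits core* of $A\subseteq G$ is
$$G^\dagger_A=\big\langle\,\overline{\operatorname{con}(a)}:a\in A\cup A^{-1}\big\rangle .$$

For $H\le G$ there are four residuals.

* $\operatorname{Res}_G(H)$ is the intersection of the open $H$-invariant subgroups of $G$.
* $\operatorname{Res}^\infty_G(H)$ is obtained by iterating this operation transfinitely. Equivalently, it is the largest closed $H$-invariant subgroup with no proper open $H$-invariant subgroup, since any such subgroup survives every step.
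* $\operatorname{Dist}_G(H)$ is the smallest closed $H$-invariant subgroup $D$ such that $H$ is *distal* on $G/D$: the orbit closure of a pair of distinct points never meets the diagonal.
* $\operatorname{Dist}^*_G(H)$ is the smallest closed $H$-invariant subgroup $D$ such that $H$ is *distal at $1$* on $G/D$: the orbit closure of a non-trivial coset never contains the trivial coset.

An action is *anisotropic* if each acting element leaves invariant arbitrarily small compact open subgroups.

### The theorem

**Theorem.** *Let $H\le G$, and let $K$ be a closed cocompact subgroup of $\overline H$ that is flat on $G$. Put*
$$T=\overline{G^\dagger_H},\qquad O=N_G(G^\dagger_H),\qquad R=\operatorname{Res}_G(H).$$

**(a)** *$R=\operatorname{Res}_G(K)=T\operatorname{nub}_G(K)$. If $K/K_{\mathbf u}$ is finitely generated, then also $R=T\operatorname{nub}_G(K_{\mathbf u})$.*

**(b)** *Every subgroup tidy for $K$ normalizes $G^\dagger_H$ and $R$, so $O$ and $N_G(R)$ are open. The group $N_G(R)/R$ has arbitrarily small $H$-invariant compact open subgroups.*

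**(c)** *$H$ is anisotropic and flat on $O/T$. The group $T$ is normal and cocompact in $R$, and $R/T=\operatorname{nub}_{O/T}(H)$.*

**(d)** *$\operatorname{Dist}^*_G(H)=\operatorname{Dist}_G(H)=\operatorname{Res}^\infty_G(H)$, and this group has open normalizer.*

**(e)** *If $\overline H$ is compactly generated, then the group in (d) equals $R$.*

This contains Reid's main theorem [R1, Theorem 1.11] and all seven parts of its general form [R1, Theorem 5.17]. For the former, note that if $\overline H$ is compactly generated, then so is its cocompact subgroup $K$. The discrete group $K/K_{\mathbf u}$ is then finitely generated.

### Previous work

Reid [R1] proved the theorem assuming throughout that $K/K_{\mathbf u}$ is finitely generated, and assuming for the equalities in (d) that $G$ is metrizable. His proof uses:

* the Baumgartner–Willis–Jaworski theorem on contraction modulo a subgroup [BW, J1], and the conjugacy of contraction groups from [CRW];
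* Willis's eigenfactor decomposition of tidy subgroups [W2];
* a decomposition theorem for the nub, which takes most of [R1, §4] and rests on the theory of the scale and on finite tidying sets;
* Jaworski's ergodicity results [J2] and Baire's theorem;
* distality arguments adapted from Raja–Shah and Caprace–Monod [R1, §5.2].

Reid later removed flatness from part of the theorem [R2], using his extension [R3] of a theorem of Auslander, Glasner and Weiss. For compactly generated $H$ he showed that $\operatorname{Dist}_G(H)=\operatorname{Res}^\infty_G(H)=R$ and that $N_G(R)$ is open. Those statements do not involve $T$, the nub or $\operatorname{Dist}^*$. Willis [W3] recently gave new proofs of the underlying structure theory of flat groups, with [BW, J1] as input. I know of no proof of the whole theorem other than the original one.

### What is new

The proof rests on four simplifications.

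1. A minimal supplement argument gives the required case of [BW, J1] in a few lines, for all $G$ at once (Lemma 2).
2. If $U$ is tidy for $K$, the $K$-invariance of $TU$ can be checked one element at a time. This replaces eigenfactors.
3. The intersection of a tidy subgroup with an invariant open subgroup is tidy. Together with Corollary 4, this replaces the nub decomposition.
4. All the distality and ergodicity arguments reduce to two short lemmas about profinite groups (Section 4).

As far as I know, the theorem without the finite-rank and metrizability hypotheses is also new.

### What is assumed

Besides van Dantzig's theorem that compact open subgroups form a base at $1$, we quote four results.

* **(W1)** The intersection of two subgroups tidy for $g$ is tidy for $g$ [W1, Lemma 10].
* **(W2)** If $K$ is flat, then $K_{\mathbf u}$ is independent of $U$ and normal in $K$, and $K/K_{\mathbf u}$ is abelian [W2, §4, Theorem 4.15]. We use this only for the formula involving $K_{\mathbf u}$.
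* **Neumann's lemma.** If a group is covered by finitely many cosets of subgroups, then one of these subgroups has finite index [N].
* **The Ellis–Numakura lemma.** A non-empty compact Hausdorff semigroup in which every map $p\mapsto pq$ is continuous contains an idempotent [E].

The original proof also uses (W1) and (W2). We use no result proved in [R1], [R2] or [R3].

Two elementary compactness facts occur repeatedly.

* **(C1)** Let $(A_i)$ be a downward directed family of compact sets with intersection $A$. Every open set containing $A$ contains some $A_i$. If $B$ is closed, then $\bigcap A_iB=AB$ and $\bigcap BA_i=BA$.
* **(C2)** If $X$ is compact and $Y$ is an open subgroup, then $\bigcap_{x\in X}xYx^{-1}$ is open. Hence $y_n\to1$ and $x_n\in X$ imply $x_ny_nx_n^{-1}\to1$.

Note also that a closed $H$-invariant subgroup is $\overline H$-invariant.

## 2. A single element

Fix $g\in G$, with $\alpha$ as above. The first lemma is essentially [W1, Lemma 1]. We prove it because we also need it for subgroups that are not open in $G$.

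**Lemma 1.** *Let $V$ be a compact subgroup such that $V\cap\alpha^{-1}(V)$ is open in $V$. Then some open subgroup of $V$ is tidy above for $g$.*

*Proof.* The groups $V(k)=\bigcap_{n=0}^k\alpha^{-n}(V)$ are open in $V$, by induction. The groups $\alpha^k(V(k))$ decrease to $V_+$, so by (C1) there is $m$ with $\alpha^k(V(k))\subseteq V(1)V_+$ for all $k\ge m$. Put $W=V(m)$, so that $W_-=V_-$ and $W_+=\alpha^{-m}(V_+)$.

Let $k\ge m$. Since $\alpha^{-k}(V_+)\le V(k)$, we get
$$V(k)=\big(V(k)\cap\alpha^{-k}(V(1))\big)\,\alpha^{-k}(V_+)\subseteq V(k+1)\,W_+ .$$
Hence $W\subseteq\bigcap_kV(k)W_+=W_-W_+$. ∎

In particular, $G$ has arbitrarily small compact open subgroups that are tidy above for $g$.

**Lemma 2.** *If $C$ is a compact subgroup with $\alpha(C)\le C$, then $C=(C\cap\operatorname{con}(g))\,C_+$.*

*Proof.* By Zorn's lemma and (C1), there is a minimal closed subgroup $M\le C$ satisfying
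$$\alpha(M)\le M\quad\text{and}\quad MC_+=C.$$
We show that $M\le\operatorname{con}(g)$.

Let $V$ be an open subgroup of $M$ that is tidy above. By Lemma 1 there are arbitrarily small such $V$. The set $VM_+=V_-M_+$ is open in $M$, and the groups $\alpha^n(M)$ decrease to $M_+$. So $\alpha^n(M)\subseteq V_-M_+$ for some $n$.

Put $M'=M\cap\alpha^{-n}(V_-)$. Since $\alpha(M_+)=M_+$, we have $M=M'M_+$, and so $M'C_+=C$. Also $\alpha(M')\le M'$. By minimality $M'=M$, which says that $\alpha^k(M)\le V$ for all $k\ge n$. ∎

**Proposition 3.** *Let $U$ be a compact open subgroup that is tidy above for $g$.*

1. *$U$ normalizes $G^\dagger_g$, and the open subgroup $G^\dagger_gU$ is $g$-invariant.*
2. *If $U$ is tidy for $g$ and $Y$ is an open $g$-invariant subgroup, then $U\cap Y$ is tidy for $g$.*

*Proof.* By (C2), $U_-$ normalizes $\operatorname{con}(g)$ and $U_+$ normalizes $\operatorname{con}(g^{-1})$. So $U_0$ normalizes $G^\dagger_g$. Lemma 2, applied to $g$ and to $g^{-1}$, gives
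$$U_-=(U_-\cap\operatorname{con}(g))\,U_0,\qquad U_+=(U_+\cap\operatorname{con}(g^{-1}))\,U_0 .$$
Thus $U\le G^\dagger_gU_0$. Hence $U$ normalizes $G^\dagger_g$, and $G^\dagger_gU=G^\dagger_gU_0$ is $g$-invariant.

For (2), note that $\operatorname{con}(g)\le Y$ and $(U\cap Y)_\pm=U_\pm\cap Y$. From $U=(U_-\cap\operatorname{con}(g))U_+$ we get
$$U\cap Y=(U_-\cap\operatorname{con}(g))(U_+\cap Y),$$
so $U\cap Y$ is tidy above. Finally, $(U\cap Y)_{++}=U_{++}\cap Y$ is closed. ∎

**Corollary 4.** *If an open subgroup $Y$ contains $G^\dagger_g$, then $\bigcap_{n\in\mathbb Z}g^nYg^{-n}$ is open.*

*Proof.* It contains $G^\dagger_gU$ for any compact open $U\le Y$ that is tidy above for $g$. ∎

The next two statements let us pass between $H$ and $K$. They are due in essence to Reid [R1, §3]. The induction in Lemma 5 follows Caprace, Reid and Willis [CRW].

**Lemma 5.** *If $U$ is compact open and tidy above for $g$, then $G^\dagger_{ug^m}=G^\dagger_g$ for all $u\in U$ and $m\ge1$.*

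*Proof.* The group $U$ is tidy above for $g^m$, and $\operatorname{con}(g^{\pm m})=\operatorname{con}(g^{\pm1})$. So we may assume $m=1$. Put $f=ug$ and consider the decreasing compact sets
$$A_n=\{t\in U: f^i\in Ug^it\ \text{ for }0\le i\le n\}.$$
We have $A_0=U$. Given $t\in A_n$, write $f^n=abg^nt$ with $a\in U_-$ and $b\in U_+$, and put $t'=\alpha^{-n}(b)t\in U$. Then $Ug^it'=Ug^it$ for $i\le n$, and $f^{n+1}=u\alpha(a)g^{n+1}t'$. So $t'\in A_{n+1}$.

Hence there is $t\in\bigcap_nA_n$, and (C2) gives $\operatorname{con}(f)=t^{-1}\operatorname{con}(g)t$. Since $f^{-1}$ is $U$-conjugate to $u^{-1}g^{-1}$, we likewise have $\operatorname{con}(f^{-1})=s^{-1}\operatorname{con}(g^{-1})s$ for some $s\in U$.

Write $ts^{-1}=cd$ with $c\in U_-$ and $d\in U_+$, and put $r=c^{-1}t=ds$. As $c$ normalizes $\operatorname{con}(g)$ and $d$ normalizes $\operatorname{con}(g^{-1})$, we may replace both $t$ and $s$ by $r$. So $G^\dagger_f=r^{-1}G^\dagger_gr=G^\dagger_g$, by Proposition 3. ∎

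**Corollary 6.** *If $A\le B\le G$ and $B\subseteq X\overline A$ with $X$ compact, then $G^\dagger_A=G^\dagger_B$.*

*Proof.* Let $b\in B$, and let $U$ be compact open and tidy above for $b$. The double cosets $UxA$ are open, hence closed, so $UxA=Ux\overline A$. Finitely many of them therefore cover $B$. So $ub^i=b^ja$ for some $i>j$, $u\in U$ and $a\in A$. Then $a=b^{-j}(ub^{i-j})b^j$, and Lemma 5 gives $G^\dagger_a=b^{-j}G^\dagger_bb^j=G^\dagger_b$. ∎

## 3. Proof of (a), (b) and (c)

By Corollary 6, $G^\dagger_H=G^\dagger_{\overline H}=G^\dagger_K$. By Proposition 3(1), every subgroup tidy for $K$ lies in $O$. So $O$ is open, contains $\overline H$, and has $T$ as a normal subgroup. Since $TV=T\,G^\dagger_gV$ for $g\in\overline H$, the same proposition gives:

> $(*)$ If $V\le O$ is compact open and tidy above for $g\in\overline H$, then $TV$ is an open $g$-invariant subgroup.

Write $\overline H=XK$ with $X$ compact. Let $Y$ be an open $K$-invariant subgroup. It is closed and contains $\operatorname{con}(k)$ for all $k\in K$, so it contains $T$. It also contains the $H$-invariant subgroup
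$$\bigcap_{h\in\overline H}hYh^{-1}=\bigcap_{x\in X}xYx^{-1},$$
which is open by (C2). Hence $T\le R=\operatorname{Res}_G(K)$.

Let $U$ be any subgroup tidy for $K$. By $(*)$, $TU$ is open and $K$-invariant. By the previous paragraph we can fix an open $H$-invariant subgroup $W$ with
$$T\le R\le W\le TU .$$
In particular, $W/T$ is profinite.

**Proof of (a).** Intersect the inclusions $R\le TU$ over all $U$ tidy for $K$. By (W1) and (C1), this gives $R\le T\operatorname{nub}_G(K)$. Conversely, if $Y$ is an open $K$-invariant subgroup, then $U\cap Y$ is tidy for $K$ by Proposition 3(2), so $\operatorname{nub}_G(K)\le Y$. Thus $R=T\operatorname{nub}_G(K)$.

Now suppose $K/K_{\mathbf u}$ is finitely generated. By (W2), $K=\langle k_n\rangle\cdots\langle k_1\rangle K_{\mathbf u}$ for some $k_i\in K$. Let $V\le U$ be tidy for $K_{\mathbf u}$, and put
$$Y_0=TV,\qquad Y_i=\bigcap_{m\in\mathbb Z}k_i^mY_{i-1}k_i^{-m}.$$
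Each $Y_i$ contains $T$, so each is open by Corollary 4 and induction. By $(*)$, $Y_0$ is $K_{\mathbf u}$-invariant. Hence $Y_n=\bigcap_{k\in K}kY_0k^{-1}$ is $K$-invariant, and $R\le Y_n\le TV$. Intersecting over $V$ as before gives
$$R\le T\operatorname{nub}_G(K_{\mathbf u})\le T\operatorname{nub}_G(K)=R .$$

**Proof of (b).** An open $K$-invariant subgroup of $TU$ contains $T$, so it has finite index in $TU$. Its normal core in $TU$ is therefore open, and is again $K$-invariant. The group $R$ is the intersection of these cores, so it is normal in $TU$. Thus $U$ normalizes $R$.

Let $Y$ range over the open $H$-invariant subgroups of $W$. The groups $Y/R$ form a directed family of compact open subgroups of $N_G(R)/R$ with trivial intersection. By (C1) they form a base at the identity.

**Proof of (c).** By $(*)$ and Lemma 1, $H$ is anisotropic on $O/T$. So every $h\in H$ has trivial contraction group on $O/T$. Proposition 3(1), applied in $O/T$, then shows that every subgroup tidy for $h$ is $h$-invariant. Conversely, an $h$-invariant compact open subgroup is clearly tidy for $h$.

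The subgroups of $O/T$ tidy for $H$ are thus exactly its $H$-invariant compact open subgroups. One of them is $W/T$, so $H$ is flat on $O/T$. Their intersection is $R/T$, which is therefore compact and equal to $\operatorname{nub}_{O/T}(H)$. ∎

## 4. Two lemmas on profinite groups

In this section a group $\Gamma$ acts by continuous automorphisms on a profinite group $P$. Put
$$\Pi(P)=\{x\in P: 1\in\overline{\Gamma x}\}.$$
This set is closed under conjugation in $P$, because open normal subgroups form a base at $1$.

For metrizable $P$, the next lemma is obtained in [R1, §5.1] from ergodicity and Baire's theorem. We use instead the classical device of producing proximal points from an idempotent.

**Lemma 7.** *If $P$ has no proper open $\Gamma$-invariant subgroup, then $\Pi(P)$ is dense in $P$.*

*Proof.* We first claim that for every open normal subgroup $N$ there is $\gamma\in\Gamma$ with $N\gamma^{-1}(N)=P$. Otherwise, let $\mathcal F$ be the finite set of proper subgroups containing $N$. Every $\gamma$ maps some member of $\mathcal F$, namely $N\gamma^{-1}(N)$, to a member of $\mathcal F$. So $\Gamma$ is covered by finitely many cosets of stabilizers of members of $\mathcal F$. By Neumann's lemma, some member has a finite orbit. The intersection of that orbit is a proper open invariant subgroup, a contradiction.

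Now let $C_0$ be a coset of an open normal subgroup $N_0$. We must find a point of $\Pi(P)$ in $C_0$. Recursively choose $\gamma_i$ with $N_i\gamma_i^{-1}(N_i)=P$, and put
$$N_{i+1}=N_i\cap\gamma_i^{-1}(N_i),\qquad C_{i+1}=C_i\cap\gamma_i^{-1}(N_i).$$
By the choice of $\gamma_i$, the set $C_{i+1}$ is non-empty, and so is a coset of $N_{i+1}$. Take $y\in\bigcap C_i$ and put $L=\bigcap N_i$. Then $\gamma_i(L\cup\{y\})\subseteq N_i$ for all $i$.

Let $E$ be the closure of the image of $\Gamma$ in $P^P$, with the topology of pointwise convergence. It is a compact semigroup under composition, and $p\mapsto pq$ is continuous. Its elements are endomorphisms of the abstract group $P$. The closed subsemigroup
$$\{p\in E: p(L\cup\{y\})\subseteq L\}$$
is non-empty, since it contains every cluster point of $(\gamma_i)$. So it contains an idempotent $e$.

Put $z=y\,e(y)^{-1}$. Then $z\in yL\subseteq C_0$, and $e(z)=e(y)e(y)^{-1}=1$. Hence $z\in\Pi(P)$. ∎

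**Lemma 8.** *Suppose $\Gamma$ has a symmetric generating set $X$ such that $\bigcap_{\gamma\in X}\gamma(N)$ is open for every open subgroup $N$. Then $Q=\operatorname{Res}_P(\Gamma)$ has no proper open $\Gamma$-invariant subgroup.*

*Proof.* Let $Y$ be an open invariant subgroup of $Q$. Choose an open normal subgroup $N$ of $P$ with $N\cap Q\le Y$, so that $NY\cap Q=Y$. Put $M=N\cap\bigcap_{\gamma\in X}\gamma(N)$. By (C1), there is an open invariant subgroup $F$ of $P$ with $F\le MQ$.

We claim that the open subgroup $F\cap NY$ is invariant. Write an element of it as $mq$ with $m\in M$ and $q\in Q$. Then $q\in NY\cap Q=Y$. So for $\gamma\in X$, the element $\gamma(mq)=\gamma(m)\gamma(q)$ lies in $NY$, and it also lies in $F$. This proves the claim.

By the definition of $Q$ we get $Q\le NY$, and so $Q=Y$. ∎

## 5. Proof of (d) and (e)

Keep $W$ from Section 3. Put $P=W/T$, $D=\operatorname{Dist}^*_G(H)$ and $S=\operatorname{Res}^\infty_G(H)$, so that $S\le R\le W$. The closed group $D$ contains $\operatorname{con}(h)$ for all $h\in H$, so $T\le D$.

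**Proof of (d).** We first show $D\le S$. Let $Y$ be an open $H$-invariant subgroup of $D$, and suppose the orbit closure of $xY$ in $G/Y$ contains the trivial coset. Projecting to $G/D$ gives $x\in D$. The orbit then lies in the discrete subspace $D/Y$, so $x\in Y$. Thus $H$ is distal at $1$ on $G/Y$, and $Y=D$ by minimality. Hence $D\le S$.

Lemma 7 applies to $S/T$, and $\Pi(P)\subseteq D/T$ by the definition of $D$. Therefore
$$S/T=\overline{\Pi(S/T)}\subseteq\overline{\Pi(P)}\subseteq D/T\subseteq S/T .$$
So $D=S$. Since $\Pi(P)$ is closed under conjugation, $D$ is normal in $W$, and its normalizer is open.

It remains to show that $H$ is distal on $G/D$; this step is as in [R2, §2.3]. Suppose $(zD,zD)$ lies in the orbit closure of $(xD,yD)$. Let $V\le W$ be a compact open subgroup, so that $VD$ is a group. Some $h\in H$ conjugates both $x$ and $y$ into $zVD$, and hence conjugates $x^{-1}y$ into $VD$. As $V$ is arbitrary, distality at $1$ gives $x^{-1}y\in D$. Thus $\operatorname{Dist}_G(H)\le D$. The reverse inclusion holds because distal actions are distal at $1$.

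**Proof of (e).** By (C2), Lemma 8 applies to the action of $\overline H$ on $P$, with $X$ a compact symmetric generating set. Here $\operatorname{Res}_P(\overline H)=R/T$. An open $H$-invariant subgroup of $R$ contains every $\operatorname{con}(h)$ with $h\in H$, so it contains $T$. By Lemma 8 it equals $R$. Hence $R=S$. ∎

This completes the proof of the theorem.

**Remark.** The formula $R=T\operatorname{nub}_G(K_{\mathbf u})$ can fail in infinite rank, as a variant of [R1, Example 4.1] shows. Let $A$ be the restricted product of countably many copies of $\mathbb Q_p$ with respect to $\mathbb Z_p$, and let $B=\mathbb F_2^{\mathbb N}\times\mathbb F_2$. Let $K$ be the discrete free abelian group on $k_1,k_2,\dots$. Let $k_i$ multiply the $i$-th coordinate of $A$ by $p$ and act on $B$ by $(v,w)\mapsto(v,w+v_i)$. Take $G=(A\times B)\rtimes K$ and $H=K$.

The subgroup $\mathbb Z_p^{\mathbb N}\times B$ is tidy for $K$, and $K_{\mathbf u}=1$. Squares in $K$ act trivially on $B$, so $T\operatorname{nub}_G(K_{\mathbf u})=T\le A$. But every open $K$-invariant subgroup contains the coordinate vector $(e_i,0)\in B$ for large $i$, and hence contains $(0,1)\in B$. So $R\not\le A$.
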